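\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\jp}[1]{\langle #1\rangle}
\begin{document}
\title[A system of wave equations in higher dimensions]
{Global existence and blow up for the Hidano--Yokoyama system
in four and more space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L52; Secondary 35L71}
\keywords{Global existence; Blow up; Critical curve; Nonradial data}

\begin{abstract}
Hidano and Yokoyama proved that the system
$$
\partial_t^2u-\Delta u=|v|^p,\qquad
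\partial_t^2v-\Delta v=|\partial_tu|^{(n+1)/(n-1)}+|u|^q
$$
has small global solutions on its critical curve when $n=2,3$.
We treat $n\ge4$, for compactly supported data without symmetry.
For $4\le n\le 8$ we determine exactly which points of the curve admit
unique small global solutions, and for $n=4,5$ we do so for all
$p,q>1$. At the point $p=q=(n+3)/(n-1)$ of the curve, small data global
existence holds in some $H^s$ with $s<p+3/2$ if and only if $n\le10$.
\end{abstract}
\maketitle

\section{Introduction}
We study the global solvability of
\begin{equation}\label{sys}
\begin{cases}
\Box u=|v|^p,\qquad \Box v=|\partial_tu|^r+|u|^q,&t>0,\ x\in\R^n,\\
(u,\partial_tu,v,\partial_tv)|_{t=0}=\varepsilon(f_1,g_1,f_2,g_2),
\end{cases}
\end{equation}
where $\Box=\partial_t^2-\Delta$, $p,q>1$, and $r=(n+1)/(n-1)$ is the
Glassey exponent. Hidano and Yokoyama \cite{HY} introduced this system
because the case $n=p=q=3$ models the weak null condition in the
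presence of cubic terms. For every $n\ge2$ they proved blow up below
the curve
\begin{equation}\label{curve}
q\Bigl(p-\frac4{n-1}\Bigr)=1+\frac4{n-1}.
\end{equation}
For $n=2,3$ they obtained small global solutions on the curve itself,
provided that $p>1+3/(n-1)$ and $q>r$ \cite[Theorem 1.2]{HY}.

Let us recall what is known about the two subsystems. Without
$|\partial_tu|^r$, the critical curve was found by Del Santo, Georgiev
and Mitidieri \cite{DGM}, whose existence theorem restricts the
exponents further. Without $|u|^q$, blow up was studied in
\cite{HY16,ISW}, and existence in low dimensions in
\cite{HY16,DFW,Kadar}. For $n\ge4$ we have $r<2$, and the
nonlinearity is too rough for the usual vector field method. The
existence results known to us for derivative nonlinearities of such low
order assume radial symmetry; see \cite{HWY12} and the recent work of
Dai, Liu and Wang \cite{DLW}. The difficulty is discussed in
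\cite[Section 1.5]{Kadar}.

Our first aim is to carry the theorem of \cite{HY} to higher
dimensions without symmetry. We settle the whole curve \eqref{curve}
for $4\le n\le8$, and the whole quadrant $p,q>1$ for $n=4,5$. The
threshold $1+3/(n-1)$ has to be replaced by a larger number.

Our second aim is to see whether some restriction on $n$ is needed. The
map $v\mapsto|v|^p$ sends $C_0^\infty$ into $H^{s-1}$ only for
$s<p+3/2$, unless $p$ is even, so this is the natural range for a
theory in $H^s$. For the conformal pair $p=q=(n+3)/(n-1)$, the analogue
of the pair $(3,3)$, we show that the last dimension in which such a
theory exists is $n=10$.

The existence proof uses the reduction to the shifted wave equation on
hyperbolic space, as in Tataru \cite{Ta1}. Its energy is closely
related to the weighted energy of \cite{DLW}. We split the light cone
into blocks on which $t$ and $t-|x|$ have fixed sizes, and estimate the
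influence of one block on another with no loss in the size of $t-|x|$.
This is what allows $(p,q)$ to lie on the curve. On each block we use a
fractional number of Lorentz boosts, up to the limit that the
nonlinearity permits. As in \cite{HWY16,HY}, some norms are allowed to
grow.

After fixing the notation we state the theorems. Section 2 proves the
blow up result. Section 3 collects the linear and nonlinear estimates,
and Section 4 proves global existence. Section 5 treats the conformal
pair. A chain rule is proved in the Appendix.

\subsection{Notation}
Throughout, $n\ge4$, $\jp\xi=(1+|\xi|^2)^{1/2}$, $D=-i\nabla$, and
\begin{gather*}
m=\frac{n-1}2,\qquad\theta=\frac1{n-1},\qquad\kappa=2-m(p-1),\\
p_0=1+\frac{4n}{n^2-1},\qquad p_1=1+\frac{6n+2}{n^2-1}.
\end{gather*}
Thus $r=1+2\theta$ and $mr=m+1$. The data are real and supported in
$|x|\le1$. We write $\Box^{-1}F$ for the solution of $\Box u=F$ with
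zero data. A \emph{global solution} is a pair with
$|v|^p,|\partial_tu|^r,|u|^q\in L^1_{\rm loc}([0,\infty)\times\R^n)$
which solves the Cauchy problem \eqref{sys} in the sense of
distributions, and which vanishes where the distance from $x$ to the
support of the data exceeds $t$.

\subsection{Three theorems on \eqref{sys}}
Consider the conditions
\begin{equation}\label{ABC}
{\rm(A)}\ p>p_0,\qquad
{\rm(B)}\ \frac{2(q+1)}{pq-1}\le m,\qquad
{\rm(C)}\ \frac{p+2+1/q}{pq-1}<m .
\end{equation}
Equality in (B) is \eqref{curve}. On that curve (C) is equivalent to
$q>r$, and also to $p<p_1$. We call the part $p_0<p<p_1$ of the curve
the \emph{critical arc}.

\begin{theorem}\label{BU}
Let $f_i,g_i\in L^1$ and $\int g_i\,dx>0$ $(i=1,2)$. If one of
{\rm(A)}, {\rm(B)}, {\rm(C)} fails, then \eqref{sys} has no global
solution for any $\varepsilon>0$.
\end{theorem}

We say that \emph{small data global existence holds in $H^s$} if there
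is $\varepsilon_0>0$ such that \eqref{sys} has a global solution
whenever $\varepsilon\le\varepsilon_0$ and
$\|(f_i,g_i)\|_{H^s\times H^{s-1}}\le1$ $(i=1,2)$.

\begin{theorem}\label{GE}
Assume {\rm(A)}, {\rm(B)}, {\rm(C)} and one of the following:
\begin{enumerate}
\item[(i)] $n=4$ or $5$;
\item[(ii)] $6\le n\le8$ and $p\le p_1$, with $q\le2$ if $n\ge7$.
\end{enumerate}
Then small data global existence holds in $H^s$ for some $s<p+3/2$.
The solution satisfies $\|u\|_\U+\|v\|_\V\le C\varepsilon$ for the
norms of Section $4$, and it is unique among the solutions for which
these norms are locally finite.
\end{theorem}

On the critical arc $q=(m+2)/(m-\kappa)$, which is less than $2$ if
$n\ge7$. Hence Theorem \ref{GE} covers the entire arc for $4\le n\le8$,
and Theorem \ref{BU} covers the rest of the curve.

\begin{theorem}\label{conf}
Let $p=q=(n+3)/(n-1)$. Small data global existence holds in $H^s$ for
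some $s<p+3/2$ if and only if $n\le10$. For $n\le10$, the estimate and
the uniqueness in Theorem $\ref{GE}$ hold as well.
\end{theorem}

\begin{remark}
We do not settle the whole arc for $9\le n\le13$. For $n\ge14$, small
data global existence fails at every point of the arc for every
$s<p+3/2$ (Remark \ref{last}). The counterexamples have finite
smoothness, and we make no claim about $C_0^\infty$ data on the arc
when $n\ge11$.
\end{remark}

\section{Proof of Theorem \ref{BU}}
We adapt the test function method of Ikeda, Sobajima and Wakasa
\cite{ISW}, who obtained the thresholds (A) and (C) for the two
subsystems. The necessity of (B) is \cite[Theorem 1.1]{HY}.

Suppose that $(u,v)$ is a global solution. Let $\psi(t)=\eta(t/T)^N$,
where $N$ and $T$ are large and $\eta$ is smooth, nonincreasing, equal
to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
$$
I=\iint(|\partial_tu|^r+|u|^q)\psi,\qquad
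J=\iint_{t\ge T/2}|v|^p\psi .
$$
Testing the equations with $\psi$ and using H\"older's inequality, we
get
\begin{equation}\label{IJ}
I\lesssim T^{n-1-\frac{n+1}p}J^{\frac1p},\qquad
J\lesssim T^{n-1-\frac{n+1}q}I^{\frac1q},\qquad
J\lesssim T^{n-\frac{n+1}r}I^{\frac1r}.
\end{equation}
The last bound uses $\iint u\psi''=-\iint(\partial_tu)\psi'$. Therefore
\begin{equation}\label{upper}
I\lesssim T^{n-1-\gamma},\qquad
\gamma=\max\Bigl\{\frac{2(q+1)}{pq-1},\frac{r+2}{rp-1}\Bigr\}.
\end{equation}

For $\beta>0$ and $t_0\ge2$ let
$\Phi_\beta=\int_{S^{n-1}}(t+t_0-x\cdot\omega)^{-\beta}d\omega$. In
$|x|\le t+1$ we have $\Box\Phi_\beta=0$,
$\partial_t\Phi_\beta=-\beta\Phi_{\beta+1}$ and
$\jp t^{-\beta}\lesssim\Phi_\beta\lesssim\jp t\Phi_{\beta+1}$. For
$\beta>m$ we also have
$\Phi_\beta\lesssim\jp t^{-m}(t+t_0-|x|)^{m-\beta}$.
Test the first equation with $\psi\Phi_\beta$ or, if $\beta>1$, with
$-\partial_t(\psi\Phi_{\beta-1})/(\beta-1)\ge\psi\Phi_\beta$.
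In both cases the data contribute
$\varepsilon\int(g_1\Phi_\beta+\beta f_1\Phi_{\beta+1})\,dx$, which is
positive when $t_0$ is large. The other side is bounded by a multiple
of $T^{-1}\iint_{t\ge T/2}|u|\Phi_{\beta+1}\psi^{1/q}$ or
$T^{-1}\iint_{t\ge T/2}|\partial_tu|\Phi_\beta\psi^{1/r}$, respectively.
Put $\beta_q=m-1/q$ and $\beta_r=m+1-1/r$. For $\ell=q,r$, H\"older's
inequality gives
\begin{equation}\label{lower}
1+\iint|v|^p\psi\Phi_\beta\lesssim(T^{m\ell-n}I)^{1/\ell}\times
\begin{cases}1,&\beta>\beta_\ell,\\
(\log T)^{1-1/\ell},&\beta=\beta_\ell.\end{cases}
\end{equation}
In particular $I\gtrsim T^{n-m\ell}$, so $\gamma\le m\ell-1$. For
$\ell=r$ this yields (B) and $p\ge p_0$. For $\ell=q$ it yields (C)
with $\le$ in place of $<$.

It remains to exclude equality in (A), for which we take $\ell=r$, and
in (C), for which we take $\ell=q$. In either case $I\sim T^{n-m\ell}$,
and \eqref{IJ} gives $J\gtrsim T^{n+1-p(m\ell-1)}=T^{\beta_\ell}$.
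Summing over dyadic times, we see that the left side of \eqref{lower}
with $\beta=\beta_\ell$ is at least a multiple of $\log T$. The right
side is $O((\log T)^{1-1/\ell})$, a contradiction. \qed

\section{Localized norms and basic inequalities}
\subsection{Blocks}
In the existence proofs we move the initial time to $t=2$, so that
solutions are supported in $K=\{t\ge2,\ |x|\le t-1\}$. Where
$t^2-|x|^2\ge e^2$ we write
$$
t=e^\tau\cosh\rho,\qquad x=e^\tau\sinh\rho\;\omega,\qquad\tau\ge1,
$$
and regard $(\rho,\omega)$ as polar coordinates on $\HH^n$. On the
remaining compact part of $K$ we define $\tau\in[0,1]$ by
$t=2(1-\tau)+\tau(e^2+|x|^2)^{1/2}$. All level sets of $\tau$ are
spacelike.

Fix a finite atlas $\{O_i\}$ of $S^{n-1}$ with coordinates $y'$. Cover
$\HH^n$ by the sets $\{|\rho-b|<1,\ \omega\in O_i\}$, $b=2,3,\dots$,
with coordinates $y=(\rho-b,y')$, and by $\{\rho<2\}$, for which we put
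$b=0$ and $y=\rho\omega$. A \emph{block} $Q$ is the product of one of
these sets with $\{a\le\tau\le a+1\}$, $a=1,2,\dots$. We add the initial
block $\{0\le\tau\le1,\ |x|<5\}$, with $a=b=0$ and $y=x$. Only blocks
that meet $K$ are considered. Set
$$
T=e^{a+b},\qquad R=e^{a-b},\qquad H=e^b=(T/R)^{1/2}.
$$
On $Q\cap K$ we have $t\sim T$ and $t-|x|\sim R\gtrsim1$. The
corresponding numbers for a block $Q'$ are $T',R',H'$. Choose a
partition of unity $\{\chi_Q\}$ on $K$ such that $\chi_Q$ is the
indicator of the $\tau$-interval times a uniformly smooth cutoff in $y$.

For $1<c<\infty$ let $W^{k,j,c}$ have the norm
$$
\|f\|_{k,j,c}=\|\jp D^k\Lambda^jf\|_{L^c(\R^n_y)},\qquad
\Lambda=(1+D_1^2+H^{-2}|D'|^2)^{1/2}.
$$
The boosts
$L_i=t\partial_i+x_i\partial_t
=\omega_i\partial_\rho+\coth\rho\,(\nabla_\omega)_i$
commute with $\Box$. They form a frame which, together with its inverse,
is uniformly smooth in $y$. The hyperbolic metric is uniformly smooth
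and elliptic in the variables $(y_1,Hy')$. Hence, for integers $k\ge0$
and $f$ supported in a chart,
\begin{equation}\label{equiv}
\sum_{|\alpha|\le k}\|L^\alpha f\|_{W^{j,c}(\HH^n)}
\sim H^{(n-1)/c}\|f\|_{k,j,c},
\end{equation}
where $L^\alpha$ runs over all products of $|\alpha|$ boosts. By
interpolation, cutoffs and changes of chart are uniformly bounded on
these spaces for all $k\ge0$.

A norm of $u$ on $Q$ means the norm of $\chi_Qu$ in the variables
$(\tau,y)$. A slightly larger cutoff is controlled by the neighboring
blocks, and we use this without comment. Put
$$
\frac1{c_*}=\frac12-\theta,\qquad
\frac1{c_\lambda}=\frac12+\lambda\theta\quad(0\le\lambda<1),
$$
$$
\|u\|_{X^{k,j}}=\|u\|_{L^\infty W^{k,j,2}}
+\|\partial_\tau u\|_{L^\infty W^{k,j-1,2}}
+H^{-1}\|u\|_{L^2W^{k,j-r/2,c_*}}.
$$
The Marcinkiewicz multiplier theorem gives, uniformly in $H$,
\begin{equation}\label{emb}
X^{k,j}\subset X^{k',j'}\quad\text{if }k'\le k,\ k'+j'\le k+j.
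\end{equation}

\subsection{Linear estimates}
We use the local Strichartz estimates \cite{MSS,KT,Ta2} in the
following form. Let $\mathcal P$ be a wave operator with smooth
coefficients for which the level sets of $\tau$ are spacelike. For $U$
supported in a fixed compact set, on a time interval of length at most
one, and for $j\in\R$ and $0\le\lambda<1$,
\begin{multline}\label{Str}
\|(U,\partial_\tau U)\|_{L^\infty(H^j\times H^{j-1})}
+\|U\|_{L^2W^{j-r/2,c_*}}\\
\lesssim\|\text{data}\|_{H^j\times H^{j-1}}
+\|\mathcal PU\|_{L^{2/(2-\lambda)}W^{j-1+\lambda r/2,c_\lambda}+L^1H^{j-1}}.
\end{multline}
By finite speed of propagation and summation over unit balls,
\eqref{Str} holds on all of $\HH^n$ for
$\mathcal P=\partial_\tau^2-\Delta_\HH-m^2$.

\begin{lemma}\label{lin}
Let $k\ge0$, $j\in\R$, $0\le\lambda<1$, $u=\Box^{-1}(\chi_{Q'}F)$, and
$$
\mathcal N=T'^{\,m+1}R'H'^{\,\lambda}
\|F\|_{L^{2/(2-\lambda)}W^{k,j-1+\lambda r/2,c_\lambda}(Q')}.
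$$
Then $u=0$ on $Q$ unless $T'\lesssim T$ and $R'\lesssim R$. Moreover,
\begin{align}
T^m\|u\|_{X^{k,j}(Q)}&\lesssim(1+b)\min(1,T'/R)^m\mathcal N,\label{l1}\\
T^mR\|\partial_tu\|_{L^\infty H^k(Q)}&\lesssim\min(1,T'/R)^m\mathcal N
\qquad\text{if }j=1.\label{l2}
\end{align}
Both bounds also hold for free solutions, with $T'=1$ and with
$\mathcal N$ the norm of the data in $H^{k+j}\times H^{k+j-1}$.
\end{lemma}

\begin{proof}
The first claim holds because $t\pm|x|$ are nondecreasing along future
causal curves. By interpolation we may take $k$ to be an integer.

Suppose that $R\ge C_0T'$ with $C_0$ large. For $(t,x)\in Q$ and
$(t',x')\in Q'$,
$$
(t-t')^2-|x-x'|^2=e^{2\tau}+O(TT')\sim TR,
$$
and all derivatives of this expression in the block coordinates are
$O(TR)$. Inside the cone the fundamental solution is a constant,
possibly zero, times $(t^2-|x|^2)^{-m}$. So the kernel and all its
derivatives are $O((TR)^{-m})$. The volume element of $Q'$ has size
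$T'^{\,2m+1}R'$, and $R\partial_t$ is uniformly smooth on $Q$. This
proves both bounds in this case.

It remains to prove them without the factor $\min(1,T'/R)^m$. For
$\tau\ge1$ the function $U=e^{m\tau}u$ satisfies
$$
(\partial_\tau^2+P^2)U=e^{(m+2)\tau}\chi_{Q'}F,\qquad
P=(-\Delta_\HH-m^2)^{1/2}.
$$
Apply \eqref{Str} and \eqref{equiv} on the time interval of $Q'$, and
conservation of energy afterwards. We obtain
\begin{equation}\label{energy}
\|(\partial_\tau L^\alpha U,PL^\alpha U)\|_{H^{j-1}(\HH^n)}
\lesssim\mathcal N\qquad(|\alpha|\le k,\ \tau\ge1).
\end{equation}
For the initial block and for free solutions, we first use \eqref{Str}
for $\Box$ on $0\le\tau\le1$, with $k+j$ in place of $j$.

With $Z=\partial_\rho+m\coth\rho$, an integration by parts shows that
\begin{equation}\label{id}
\|Pf\|_2^2=\int_{\HH^n}\Bigl(|Zf|^2+
\frac{|\nabla_\omega f|^2+m(m-1)|f|^2}{\sinh^2\rho}\Bigr).
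\end{equation}
Since $\partial_\rho(f\sinh^m\rho)=Zf\sinh^m\rho$, it follows that
$\|f\|_{L^2(\rho\le b+3)}\lesssim(1+b)\|Pf\|_2$. Apply this and interior
elliptic regularity to the spectral part $P\le1$ of $f$, and the
spectral theorem to the rest. For a uniformly smooth cutoff $\chi$ in
$\rho\le b+2$ we get
$\|\chi f\|_{H^j}\lesssim(1+b)\|Pf\|_{H^{j-1}}$. Thus the data of
$\chi L^\alpha U$ at $\tau=a$ in $H^j\times H^{j-1}$, and
$[\Delta_\HH,\chi]L^\alpha U$ in $L^\infty H^{j-1}$, are
$O((1+b)\mathcal N)$. Now \eqref{Str} and \eqref{equiv} give \eqref{l1}.

Finally, we have
\begin{align*}
e^{(m+1)\tau}\partial_tu&=\cosh\rho\,\partial_\tau U-\sinh\rho\,ZU,\\
e^{(m+1)\tau}\nabla_xu&=\omega(\cosh\rho\,ZU-\sinh\rho\,\partial_\tau U)
+(\nabla_\omega U-m\omega U)/\sinh\rho .
\end{align*}
As $m>1$, \eqref{energy} and \eqref{id} with $j=1$ bound
$T^mR\|\nabla_{t,x}L^\alpha u\|_{L^\infty L^2(Q)}$ by $C\mathcal N$. The
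commutator of a boost and a translation is a translation, so \eqref{l2}
follows.
\end{proof}

The absence of the factor $1+b$ from \eqref{l2} is essential on the
critical curve. We sum over the source blocks with the next lemma.

\begin{lemma}\label{sum}
Let $S=\sum\min(1,T'/R)^mT'^AR'^B$, where the sum is over the blocks
with $T'\lesssim T$ and $R'\lesssim R$.

{\rm(i)} If $\alpha>-m$, $A<\min(0,\alpha)$ and $A+B\le\alpha$, then
$S\lesssim R^\alpha$.

{\rm(ii)} If $\nu\ge0$, $A\le\nu$, $A+B\le\nu$ and $(A,B)\ne(\nu,0)$,
then $S\lesssim(1+b)T^\nu$.
\end{lemma}

\begin{proof}
Recall that $1\lesssim R'\le T'$. In (i) we may increase $B$ to
$\alpha-A>0$. Then
$S\lesssim\sum_{T'\le R}(T'/R)^mT'^\alpha+R^B\sum_{T'>R}T'^A
\lesssim R^\alpha$.
In (ii) the sum over $R'$ is $O(T'^\nu)$, and there are $O(1+b)$ values
of $T'$ with $R\le T'\lesssim T$.
\end{proof}

\subsection{Nonlinear estimates}
The following chain rule is proved in the Appendix. The version with
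$c_2=\infty$ is classical; see \cite[Section 5.4]{RS}.

\begin{lemma}\label{chain}
Let $p>1$, $1<c<c_1,c_2<\infty$, $1/c_1+(p-1)/c_2\le1/c$, and
$0<k<\min(k',p+1/c)$. For real $f$ supported in a fixed ball of
$\R^{n'}$,
$$
\||f|^p\|_{W^{k,c}}\lesssim\|f\|_{W^{k',c_1}}\|f\|_{L^{c_2}}^{p-1}.
$$
\end{lemma}

Together with the Sobolev embedding it gives, for $1<c\le2$,
\begin{equation}\label{cor}
\||f|^p\|_{W^{k,c}}\lesssim\|f\|_{H^\sigma}^p\quad\text{if }\
0<k<\min\Bigl\{\sigma,\ p+\frac1c,\
p\Bigl(\sigma-\frac{n'}2\Bigr)+\frac{n'}c\Bigr\}.
\end{equation}
In the next two lemmas the functions are supported in a fixed ball of
$\R^n_y$.

\begin{lemma}\label{Nr}
Suppose that $0\le\lambda<1$ and
\begin{equation}\label{kcond}
1<k<\min\{\sigma,\ r+\tfrac12+\lambda\theta,\ r\sigma-1+\lambda\}.
\end{equation}
Then $\||f|^r\|_{k,-\theta(1-\lambda),c_\lambda}\lesssim\|f\|_{H^\sigma}^r$.
\end{lemma}

\begin{proof}
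Put $c=c_\lambda$ and $\eta=\theta(1-\lambda)=r/2-1/c$. We use the
Sobolev embedding in $y_1$, and then \eqref{cor} with $n'=n-1$ for fixed
$y_1$:
$$
\|\jp{D_1}^{-\eta}\jp{D'}^k|f|^r\|_c
\lesssim\|\jp{D'}^k|f|^r\|_{L^{2/r}_{y_1}L^c_{y'}}
\lesssim\|f\|_{L^2_{y_1}H^\sigma_{y'}}^r .
$$
Since $k-\eta<r\sigma-n\eta$, \eqref{cor} with $n'=n$ gives
$\|\jp D^{k-\eta}|f|^r\|_c\lesssim\|f\|_{H^\sigma}^r$. The quotient of
the symbol of $\jp D^k\Lambda^{-\eta}$ by
$\jp{\xi_1}^{-\eta}\jp{\xi'}^k+\jp\xi^{k-\eta}$ is a Marcinkiewicz
multiplier, uniformly in $H$.
\end{proof}

Let $\iota\in\{0,1\}$, $0<\zeta<m$ and $d=(p-1)\zeta<m$. We call
$(\iota,\zeta)$ \emph{admissible for $(p,\sigma;k,j)$} if
$0<\sigma<p+1/2$,
\begin{equation}\label{E}
E:=\max\Bigl\{\sigma+\Bigl(1+\theta-\frac\iota2\Bigr)d,\
(1+\theta)(m-\zeta)-\frac\iota2\Bigr\}<k+j,
\end{equation}
and, when $\iota=1$, also $p<2$, $d\le1$ and $\zeta\le m-1$. The value
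$\iota=1$ means that the Strichartz norm is used. The \emph{loss} of the
pair is
\begin{equation}\label{mu}
\mu=\max\{\iota d,\ \sigma-k+d\}+(p-1)\max\{\iota,\ m-\zeta-k\}.
\end{equation}

\begin{lemma}\label{Np}
If a pair with loss $\mu$ is admissible for $(p,\sigma;k,j)$, then
$\||f|^p\|_{L^1H^\sigma}\lesssim H^{\mu'}\|f\|_{X^{k,j}}^p$ on a unit
time interval, for every $\mu'>\mu$.
\end{lemma}

\begin{proof}
Let $\|f\|_{X^{k,j}}=1$. Decompose $f$ into dyadic pieces $f_{N,M}$ with
$\jp D\sim N$ and $\Lambda\sim M$, and put $h=N/M$. Then
$1\lesssim h\lesssim H$, and the Fourier support of $f_{N,M}$ has measure
$O(MN^{n-1})$. Let $0\le w\le\min(1,z)$ and $1/c=1/2-\theta z>0$.
Interpolation between the first and third terms of the norm, followed by
Bernstein's inequality, yields
\begin{align}
N^{\sigma'}\|f_{N,M}\|_{L^{2/w}L^c}
&\lesssim N^{\sigma'-k}M^{-j}(HM^{r/2})^w(MN^{n-1})^{\theta(z-w)}\notag\\
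&=M^{\sigma'+(1+\theta)z-w/2-k-j}\,h^{\sigma'+z-k}(H/h)^w.\label{bern}
\end{align}
If the exponent of $M$ is negative, the sum over $N$ and $M$ is
$O(H^{\max(w,\sigma'+z-k)}\log2H)$. We apply this with
$(\sigma',z,w)=(\sigma+\delta,d,\iota d)$, where $\delta>0$ is small, and
with $(\sigma',z,w)=(0,m-\zeta,\iota)$. The two spatial exponents satisfy
$1/c_1+(p-1)/c_2=1/2$, and the time exponents satisfy
$\iota d/2+(p-1)\iota/2<1$. Lemma \ref{chain} and H\"older's inequality
complete the proof.
\end{proof}

\section{Proof of Theorem \ref{GE}}
For functions supported in $K$ we define
\begin{align*}
\|u\|_{\U(\sigma,\alpha)}&=\sup_QT^mR^{-\alpha}
\Bigl((1+b)^{-1}\|u\|_{X^{\sigma,1}(Q)}
+R\|\partial_tu\|_{L^\infty H^\sigma(Q)}\Bigr),\\
\|v\|_{\V(k,j,\nu)}&=\sup_QT^{m-\nu}(1+b)^{-2}\|v\|_{X^{k,j}(Q)}.
\end{align*}
We always take $\alpha>-m$ and $\nu\ge0$. By Lemma \ref{lin}, these norms
of a free solution are bounded by the norms of its data in
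$H^{\sigma+1}\times H^\sigma$ and $H^{k+j}\times H^{k+j-1}$,
respectively. The proof rests on two propositions.

\begin{proposition}\label{map}
{\rm(P)} Let a pair with loss $\mu$ be admissible for $(p,\sigma;k,j)$.
If $\kappa+p\nu\le\alpha$ and $\kappa+p\nu-1+\mu/2<\min(0,\alpha)$, then
$$
\|\Box^{-1}|v|^p\|_{\U(\sigma,\alpha)}\lesssim\|v\|_{\V(k,j,\nu)}^p .
$$

{\rm(Q)} Let a pair with loss $\mu$ be admissible for $(q,k;\sigma,1)$.
If $2-m(q-1)+q\alpha\le\nu$ and $1-m(q-1)+\mu/2<\nu$, then
$$
\|\Box^{-1}|u|^q\|_{\V(k,1,\nu)}\lesssim\|u\|_{\U(\sigma,\alpha)}^q .
$$

{\rm(R)} Let $0\le\lambda<1$. If \eqref{kcond} holds and
$1-r(1-\alpha)<\lambda/2$, then
$$
\|\Box^{-1}|\partial_tu|^r\|_{\V(k,1-\theta-\lambda/2,\lambda/2)}
\lesssim\|u\|_{\U(\sigma,\alpha)}^r .
$$
\end{proposition}

\begin{proposition}\label{iter}
Let $\U$ and $\V$ be finite intersections of spaces of the above two
types, such that
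\begin{equation}\label{closed}
\|\Box^{-1}|v|^p\|_\U\lesssim\|v\|_\V^p,\qquad
\|\Box^{-1}(|\partial_tu|^r+|u|^q)\|_\V\lesssim\|u\|_\U^r+\|u\|_\U^q.
\end{equation}
Let $\U(\sigma,\alpha)$ and $\V(k,j,\nu)$ be members with the largest
$\sigma$ and the largest $k+j$. Assume that
\begin{enumerate}
\item[(a)] some pair is admissible for $(p,\sigma;k,j)$;
\item[(b)] $k+j=k'+1-\theta-\lambda/2$, where $k'$ and
$\lambda\in[0,1)$ satisfy \eqref{kcond};
\item[(c)] $(q-1)(n/2-\sigma-1)\le1$.
\end{enumerate}
Then the conclusions of Theorem $\ref{GE}$ hold with $s=\sigma+1$.
\end{proposition}

\begin{proof}[Proof of Proposition $\ref{map}$]
Normalize the norms on the right to $1$. We bound the quantity
$\mathcal N$ of Lemma \ref{lin} on each source block, omitting the
primes. Powers of $1+b$ are absorbed by taking $\mu'$ slightly larger
than $\mu$. For (P) and (Q) we take $j=1$ and $\lambda=0$ in Lemma
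\ref{lin}. Lemma \ref{Np} gives, respectively,
\begin{align*}
\mathcal N&\lesssim T^{m+1}R\,H^{\mu'}T^{p(\nu-m)}
=T^{\kappa+p\nu-1+\mu'/2}R^{1-\mu'/2},\\
\mathcal N&\lesssim T^{m+1}R\,H^{\mu'}(T^{-m}R^\alpha)^q
=T^{1-m(q-1)+\mu'/2}R^{1+q\alpha-\mu'/2}.
\end{align*}
For (R) we take $j=1-\theta-\lambda/2$, so that
$j-1+\lambda r/2=-\theta(1-\lambda)$. Lemma \ref{Nr} gives
$$
\mathcal N\lesssim T^{m+1}RH^\lambda(T^{-m}R^{\alpha-1})^r
=T^{\lambda/2}R^{1-r(1-\alpha)-\lambda/2}.
$$
Now apply Lemma \ref{sum}(i) for (P), and Lemma \ref{sum}(ii) for (Q)
and (R).
\end{proof}

\begin{proof}[Proof of Proposition $\ref{iter}$]
Put $l=k+j-\sigma$. By (a) and (b), $0<l\le1$ and $s<p+3/2$. The free
solutions are $O(\varepsilon)$ in $\U\times\V$. By \eqref{closed}, so are
all the Picard iterates when $\varepsilon$ is small.

We estimate differences in a region $\tau\le\tau_0$, with constants that
depend on $\tau_0$. Let $(u,v)$ and $(\tilde u,\tilde v)$ be bounded there
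in the norms of $\U\times\V$. Denote by $Y^j$ the norm on the left of
\eqref{Str} over a short $\tau$-interval $I$. We measure $u-\tilde u$ in
$Y^1$ and $v-\tilde v$ in $Y^l$.

By \eqref{E}, $(1+\theta-\iota/2)d<l$. So \eqref{bern} with $H\sim1$ gives
$Y^l\subset L^{2/(\iota d)}L^{c_1}$, and it bounds $v$ and $\tilde v$ in
$L^{2/\iota}L^{c_2}$. Hence, for some $\gamma>0$,
$$
\||v|^p-|\tilde v|^p\|_{L^1L^2}\lesssim|I|^\gamma\|v-\tilde v\|_{Y^l}.
$$
By (c), $|u|^{q-1}$ and $|\tilde u|^{q-1}$ are bounded in $L^\infty L^n$,
so
$\||u|^q-|\tilde u|^q\|_{L^\infty L^2}\lesssim\|u-\tilde u\|_{Y^1}$.
Since $\partial_tu$ and $\partial_t\tilde u$ are bounded in
$L^\infty H^\sigma$,
$$
\||\partial_tu|^r-|\partial_t\tilde u|^r\|_{L^\infty L^c}
\lesssim\|u-\tilde u\|_{Y^1}\quad\text{if }\
1>\frac1c>\frac12+(r-1)\Bigl(\frac12-\frac\sigma n\Bigr)_+ .
$$
We have $l-1+\lambda r/2=k'-\sigma-\theta(1-\lambda)$. Thus \eqref{kcond}
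lets us choose $c$ so that $L^c\subset W^{l-1+\lambda r/2,c_\lambda}$ on
compact sets.

By \eqref{Str}, the Picard map therefore contracts differences by a
factor $1/2$ on each sufficiently short interval, up to a multiple of the
difference of the data at its left end. Induction over finitely many
intervals shows that the differences of successive iterates are summable
for $\tau\le\tau_0$. The limit is a global solution, and it obeys the
bound $C\varepsilon$ by weak lower semicontinuity. The same estimate
gives uniqueness.
\end{proof}

It remains to choose the parameters. In terms of $\kappa$, the conditions
\eqref{ABC} read
\begin{equation}\label{ABC2}
\kappa<1-\frac1r,\qquad 2-m(q-1)+q\kappa\le0,\qquad
\kappa+p\bigl(1-m(q-1)\bigr)<-\frac1q .
\end{equation}

\subsection{The case $n=4,5$}
Fix $k$ with $3/2<k<\min(5/3,q+1/2)$, and put $\beta=2-k<1/2$. Let
$\sigma_1=2$. Let $\sigma_0=2$ if $n=4$, and $\sigma_0=2-\beta/q$ if
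$n=5$. Define $\alpha_0$ in terms of $\nu$ by
$2-m(q-1)+q\alpha_0=\nu$.

If $q>r$, take $\nu=0$. Then $\kappa\le\alpha_0$ by (B). If $q\le r$, use
(C) to take $\nu\in(1-m(q-1),1)$ so close to the left end that
$\kappa+p\nu\le\alpha_0<-1/(2q)$. In both cases $\nu>1-m(q-1)$ and
$\alpha_0>-1/q$. By (A) we can fix $\alpha_1$ with
$\max(0,\kappa)<\alpha_1<1-1/r$. Then $\kappa+p\nu\le\alpha_i$ for
$i=0,1$. We set
$$
\U=\U(\sigma_0,\alpha_0)\cap\U(\sigma_1,\alpha_1),\qquad\V=\V(k,1,\nu).
$$

Since $k+\theta<2$, (R) applies to $\U(2,\alpha_1)$ with $\lambda=0$ and
$k+\theta$ in place of $k$. By \eqref{emb},
$\V(k+\theta,1-\theta,0)\subset\V$.

We apply (Q) to $\U(\sigma_0,\alpha_0)$ with $\iota=0$, taking $\zeta$
small if $n=4$ and $\zeta=\beta/q$ if $n=5$. Then $E<2$ or
$E=5\sigma_0/4$, respectively. So the pair is admissible, and its loss
is $0$.

For (P), the pair $(0,\zeta)$ with $\zeta$ small is admissible for
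$(p,\sigma_i;k,1)$, because $E<5/2<k+1$. Let $\mu_i$ be its loss and put
$A_i=\kappa+p\nu-1+\mu_i/2$. We need $A_i<\min(0,\alpha_i)$. For $n=4$
this follows from $\mu_i<1/2$ and $\kappa+p\nu<2/5$. For $n=5$ we have
$\kappa=4-2p$, $\mu_0=\beta(p-1/q)$ and $\mu_1=\beta p$. If $\mu_0<2$,
then $A_0<\kappa+p\nu\le\alpha_0$. Otherwise $p\ge1/q+2/\beta$, and since
$A_0$ decreases in $p$,
$$
A_0\le4-(2-\nu)\Bigl(\frac1q+\frac2\beta\Bigr)<-\frac1q<\alpha_0 .
$$
Moreover $A_1<3-7p/4<0$ if $q>r$, as $p>p_0=11/6$. If $q\le r$, then
$A_1=A_0+\beta/(2q)<0$. Thus $A_0<A_1<0<\alpha_1$.

This proves \eqref{closed}, (a) and (b). Condition (c) is trivial, since
$n/2<3$.

\subsection{The case $n=6,7,8$}
Here $\kappa\ge-1/r$, because $p\le p_1$. So (C) forces $q>r$. We set
$\U=\U(\sigma,\kappa)$ and $\V=\V(k,1-\theta,0)$ with the parameters
below. The last three columns come from \eqref{E} and \eqref{mu} for
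$(p,\sigma;k,1-\theta)$.
$$
\begin{array}{c|c|cccc|ccl}
n&p&\sigma&k&\iota&\zeta&E\le&k+1-\theta\ge&\quad\mu\\ \hline
6&(59/35,73/35]&2&1.75&0&0.4&2.53&2.55&0.25+0.75(p-1)\\
7&(19/12,23/12]&2&1.6&1&0.5&2.42&2.43&0.4+1.5(p-1)\\
8&(95/63,1.7]&2&1.57&1&0.94&2.426&2.427&0.43+1.94(p-1)\\
8&(1.7,113/63]&2.15&1.76&1&0.8&2.59&2.61&0.39+1.8(p-1)
\end{array}
$$
Each pair is admissible. Part (P) requires $\mu<2$ and
$\mu<2-2\kappa=(n-1)(p-1)-2$. Both inequalities are affine in $p$ and hold
at the ends of each interval. Each row satisfies \eqref{kcond} with
$\lambda=0$, so (R) applies by (A).

For (Q) take $\iota=0$ and $\zeta=(m-k)/q$. Then
$E=(1+\theta)(m-\zeta)$. For $n=6$ this is less than $3$. For $n=7,8$ it
is at most $(1+\theta)(m+k)/2<\sigma+1$, because $q\le2$. So the pair is
admissible for $(q,k;\sigma,1)$. As $k<r\sigma-1$ and $q>r$, its loss is
$$
\max\{0,\ m(q-1)+k-q\sigma\}<m(q-1)-1.
$$
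Together with (B), this gives the hypotheses of (Q). Conditions (a) and
(b) have been checked, and (c) holds because $\sigma\ge2$, with $q\le2$
when $n=7,8$. Theorem \ref{GE} is proved. \qed

\section{The conformal pair}
We now prove Theorem \ref{conf}. For $p=q=(n+3)/(n-1)$ we have $\kappa=0$
and $m(q-1)=2$. The cases $n\le8$ are contained in Theorem \ref{GE}.

\subsection{Existence for $n=9,10$}
We take $\lambda>0$ in (R). This gains regularity at the price of growth
in time, so we combine a growing norm of high order with a bounded norm
of low order:
$$
\U=\U(\sigma_0,0)\cap\U(\sigma_1,p\lambda/2),\qquad
\V=\V(k_0,j_0,0)\cap\V(k_1,j_1,\lambda/2).
$$
Here $\sigma_0=1.4$, $j_0=1-\theta$, $j_1=1-\theta-\lambda/2$, and
$$
(\lambda,\sigma_1,k_0,k_1)=
\begin{cases}(0.2,\ 1.98,\ 1.2,\ 1.67),&n=9,\\
(0.37,\ 1.944,\ 1.15,\ 1.745),&n=10.\end{cases}
$$
The following pairs $(1,\zeta)$ are admissible. The column $\Sigma$ is the
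sum of the last two entries of the quadruple, that is, the right side of
\eqref{E}.
$$
\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{n=9}&\multicolumn{4}{c}{n=10}\\
&\zeta&E&\Sigma&\mu&\zeta&E\le&\Sigma\ge&\mu\le\\ \hline
(p,\sigma_0;k_0,j_0)&1.8&1.975&2.075&1.6&2.22&2.034&2.038&1.74\\
(p,\sigma_1;k_1,j_1)&1.4&2.425&2.445&1.51&1.847&2.4478&2.4488&1.4644\\
(q,k_1;\sigma_0,1)&1.6&2.2&2.4&1.57&2&2.29&2.4&1.73
\end{array}
$$
Part (P) requires $\mu<2$ in the first row and $\mu+p\lambda<2$ in the
second. Both hold, since $p\lambda=0.3$ for $n=9$ and $p\lambda<0.5345$
for $n=10$. Part (Q) requires $\mu<2$ in the third row, and maps
$\U(\sigma_0,0)$ into $\V(k_1,1,0)\subset\V$.

For $(\sigma_1,\lambda)$ the minimum in \eqref{kcond} is $1.675$ or
$1.746$, which exceeds $k_1$. Also $1-r(1-p\lambda/2)$ is negative for
$n=9$ and less than $0.105<\lambda/2$ for $n=10$. So (R) gives the bound
in $\V(k_1,j_1,\lambda/2)$.

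For the low norm, interpolation on each block gives
$\U\subset\U(\sigma_*,p\lambda/3)$ with
$\sigma_*=(\sigma_0+2\sigma_1)/3$. We have $r\sigma_*-1>1.23$ for $n=9$
and $r\sigma_*-1>1.154$ for $n=10$, so $r\sigma_*-1>k_0$. Further,
$p\lambda/3<1-1/r$, because $0.1<1/5$ and $0.179<2/11$. So (R), with its
parameter $\lambda$ set to $0$, gives the bound in $\V(k_0,j_0,0)$.

Finally $(q-1)(n/2-\sigma_1-1)<0.92$. Proposition \ref{iter} applies, with
$s=2.98$ for $n=9$ and $s=2.944$ for $n=10$.

\subsection{Nonexistence for $n\ge11$}
The obstruction is a flat wave front, which stays concentrated near a
light ray for a long time. Concentration near a light ray also underlies
the counterexample of Lindblad \cite{Lin}. We integrate in the
transversal variables, as in Zhou \cite{Zhou}, and iterate in the manner
of John \cite{John}.

\begin{proposition}\label{front}
Let $p,q>1$ and $s<3/2+1/(rp-1)$. There is $g_1\in H^{s-1}$ such that
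\eqref{sys} with $f_1=f_2=g_2=0$ has no global solution for any
$\varepsilon>0$.
\end{proposition}

\begin{proof}
Put $\gamma=1/(rp-1)$ and choose $\beta$ with
$\max(0,s-3/2)<\beta<\gamma$. Let $g_1=(-x_1)_+^\beta\chi(x)$, where
$0\le\chi\in C_0^\infty(|x|<1)$ and $\chi(0)>0$. Then $g_1\in H^{s-1}$.

Suppose that a global solution exists. Write $x=(x_1,x')$, $y=t-x_1$,
$z=t+x_1$, $\bar w=\int\partial_tu\,dx'$ and $\bar v=\int v\,dx'$. Let $M$
be large, and consider the rectangle $0<y<1/M$, $1<z<1+M$. There $x_1>0$,
and the support condition gives $|x'|\le1+\sqrt{yz}\le3$. So d'Alembert's
formula and Jensen's inequality yield, almost everywhere in the
rectangle,
$$
\bar w(y,z)\ge c\varepsilon y^\beta+c\int_1^z|\bar v(y,z')|^pdz',\qquad
\bar v(y,z)\ge c\int_1^z\!\!\int_0^y|\bar w|^r\,dy'dz',
$$
with $c>0$ independent of $M$. Put $y=Y/M$, $z=1+MZ$, $W=M^\gamma\bar w$
and $V=M^{r\gamma}\bar v$. On the unit square,
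$$
W\ge A_0Y^\beta+c\int_0^Z|V|^p,\qquad
V\ge c\int_0^Z\!\!\int_0^Y|W|^r,\qquad
A_0=c\varepsilon M^{\gamma-\beta}.
$$
By induction $W\ge A_i(YZ)^{b_i}$, where $b_0=\beta$ and
$$
b_{i+1}=p(rb_i+1)+1,\qquad A_{i+1}=c^{p+1}b_{i+1}^{-2p-1}A_i^{rp}.
$$
Hence $b_i\le C(rp)^i$ and $\log A_i\ge(rp)^i(\log A_0-C)$, with $C$
independent of $M$. Since $\gamma>\beta$, we can make $A_0$ as large as we
wish. Letting $i\to\infty$, we get $W=\infty$ almost everywhere on
$[1/2,1]^2$. This contradicts local integrability.
\end{proof}

If $p(rp-1)<1$, Proposition \ref{front} covers every $s\le p+3/2$. For the
conformal pair,
$$
p(rp-1)=\frac{(n+3)(6n+2)}{(n-1)^3}.
$$
This number decreases with $n$ and equals $0.952$ at $n=11$. The proof of
Theorem \ref{conf} is complete. \qed

\begin{remark}\label{last}
The number $p_1(rp_1-1)$ also decreases with $n$, and it is less than
$0.96$ at $n=14$. So for $n\ge14$ the same conclusion holds on the whole
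critical arc.
\end{remark}

\appendix
\section{}
We prove Lemma \ref{chain}. Fix an integer $l>p+1$, and let $\Delta_h^l$
be the $l$-th difference with step $h$. Sobolev norms are controlled by
differences along the coordinate axes, with an arbitrarily small loss of
smoothness. By H\"older's inequality in the other variables, it suffices
to prove in one dimension that
\begin{equation}\label{diff}
\|\Delta_h^l|f|^p\|_c\lesssim|h|^k\|f\|_{W^{k,c_1}}\|f\|_{c_2}^{p-1}
\qquad(|h|\le1,\ 0<k<p+1/c).
\end{equation}
Let $f_h$ be the mollification of $f$ at scale $|h|$ by a compactly
supported kernel with enough vanishing moments. For $k_1>k$,
$$
\|f-f_h\|_{c_1}+|h|^{k_1}\|f_h\|_{W^{k_1,c_1}}
\lesssim|h|^k\|f\|_{W^{k,c_1}}.
$$
So \eqref{diff} for $(f_h,k_1)$ implies it for $(f,k)$. We may therefore
assume that $f\in C_0^\infty$, that $k>\max(p,1+1/c)$, and that $k$ is not
an integer.

With $\mathcal M$ the maximal operator, put
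$$
A=(\mathcal M|f|^c)^{1/c},\qquad B=(\mathcal M|\jp D^kf|^c)^{1/c},\qquad
A_\gamma=A^{1-\gamma/k}B^{\gamma/k}.
$$
Then $\|A\|_{c_2}\lesssim\|f\|_{c_2}$ and
$\|B\|_{c_1}\lesssim\|f\|_{W^{k,c_1}}$. The Littlewood--Paley pieces of
$f$ satisfy
$$
|f_N^{(i)}(x+z)|\lesssim(1+N|z|)^{1/c}N^i\min\{A(x),N^{-k}B(x)\}.
$$
Fix $\beta$ with $1/c<\beta<\min(1,k-1)$. Summation in $N$ gives
\begin{equation}\label{pt}
|f^{(i)}(x)|\lesssim A_i(x)\ \ (1\le i<k),\qquad
|f'(x+z)-f'(x)|\lesssim|z|^\beta A_{1+\beta}(x).
\end{equation}
It also shows that $f(x+z)$ differs from its Taylor polynomial of degree
$\lfloor k\rfloor$ by $O(|z|^kB(x))$.

Fix $x$. Put $a_i=|f^{(i)}(x)h^i|$ for integers $1\le i<k$, and
$a_k=B(x)|h|^k$. Below, $i$ runs over these integers and $k$. Let
$S=\max_{\nu=0,\dots,l}|f(x+\nu h)|$. Since $k<2p$, we have $k/i<p$ for
$i>1$. We claim that
\begin{equation}\label{claim}
|\Delta_h^l|f|^p(x)|\lesssim|f(x)|^{p-k}a_1^k+\sum_{i>1}S^{p-k/i}a_i^{k/i},
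\end{equation}
where the first term is read as $0$ if $a_1=0$.

Suppose first that $\max a_i$ is less than a small multiple of $|f(x)|$,
and put $\delta=\max(a_i/|f(x)|)^{1/i}$. For $|z|\le l|h|$, the Taylor
expansion of $(1+\cdot)^p$ writes $|f(x+z)|^p$ as a polynomial in $z$ of
degree less than $k$, plus $O(|f(x)|^p\delta^k)$. This gives
\eqref{claim}. Otherwise $S\lesssim a_i$ for the largest $a_i$, and the
left side of \eqref{claim} is $O(S^p)$. If $i>1$, then
$S^p\lesssim S^{p-k/i}a_i^{k/i}$. If $i=1$, then
$S^p\lesssim a_1^p\lesssim|f(x)|^{p-k}a_1^k$, because $k>p$. The claim is
proved.

By \eqref{pt}, the sum in \eqref{claim} is $O(|h|^k(S+A)^{p-1}B)$, which
H\"older's inequality bounds as required. It remains to show that
\begin{equation}\label{zero}
\int_{f'\ne0}\bigl(|f|^{p-k}|f'|^k\bigr)^c
\lesssim\int_{f'\ne0}(A^{p-1}B)^c.
\end{equation}
Given $x$ with $g=|f'(x)|>0$, let $J$ be the largest open interval
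centered at $x$ on which $|f'-f'(x)|<g/2$. By \eqref{pt}, at every point of
$J$ we have $g\lesssim A_1$ and $g\lesssim|J|^\beta A_{1+\beta}$. Since
$(k-p)/\beta<1$, at every point of $J$
$$
g^p|J|^{p-k}\lesssim A_1^{p-(k-p)/\beta}A_{1+\beta}^{(k-p)/\beta}
=A^{p-1}B.
$$
On $J$ the function $f$ is monotone with $|f'|\sim g$, and $(k-p)c<1$.
Hence
$$
\int_J\bigl(|f|^{p-k}|f'|^k\bigr)^c\lesssim|J|\,(g^p|J|^{p-k})^c
\lesssim\int_J(A^{p-1}B)^c.
$$
Every compact subset of $\{f'\ne0\}$ is covered by finitely many such
intervals, with overlap at most two. This proves \eqref{zero} and the
lemma. \qed

\end{document}
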